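\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title[Convex realizations and operator algebras]{A characterization of operator algebras by the convex realizations of their matrix balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 47L25, 47L30; Secondary 46G20, 17C65}
\keywords{operator space, operator algebra, convex mapping, convex cone, complete holomorphic vector field, symmetric part}

\begin{abstract}
An operator space $A$ is shown to be completely isometric to a unital operator algebra exactly when the open unit ball of each $M_n(A)$ is biholomorphic to a convex cone. No candidate for the unit, no norm inequality and no relation among the biholomorphic maps is assumed. Operator algebra products without a unit are also characterized: they are the bilinear maps that occur as quadratic terms of convex mappings of all these balls.
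\end{abstract}

\maketitle

\section{Introduction and background}

\subsection{Introduction}
For a closed subalgebra $A$ of $B(H)$, the map
\[
\Phi(Z)=Z(1-Z)^{-1}=Z+Z^2+Z^3+\cdots
\]
carries the open unit ball of $M_n(A)$ biholomorphically onto the convex domain
\begin{equation}\label{eq:image}
\{W\in M_n(A): 1+W+W^*\text{ is positive and invertible}\}.
\end{equation}
If $A$ contains the identity, this domain is a cone with vertex $-\frac12$. We prove converses to both statements.

Neal and Russo \cite{NR14} showed that an operator space $A$ is completely isometric to a unital operator algebra if and only if its completely symmetric part contains an element $v$ of norm one such that
\begin{equation}\label{eq:NR}
\text{(i)}\ \ \{x,v,v\}=x,\qquad\qquad \text{(ii)}\ \ \|\{Z,V,Z\}\|\le\|Z\|^2
\end{equation}
for all $x\in A$ and $Z\in M_n(A)$. Here $V=v\otimes I_n$, and the braces are the partial triple products that come from complete holomorphic vector fields. In that theorem the unit is supplied in advance, and it ties the matrix levels together. Our main result dispenses with the element $v$ and with both conditions. By a \emph{convex cone} we mean an open convex subset of a complex Banach space that is invariant under the positive dilations centered at some point.

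\begin{theorem}\label{thm:A}
A nonzero operator space $A$ is completely isometric to a unital operator algebra if and only if, for every $n\ge1$, the open unit ball of $M_n(A)$ is biholomorphic to a convex cone.
\end{theorem}

The balls enter only as complex manifolds, one at a time. For instance, if each $M_n(A)$ is merely isometric to some unital operator algebra, then $A$ is completely isometric to one. Section 5 shows how the theorem of \cite{NR14} is recovered. It also shows that convexity cannot be omitted, that the level $n=1$ cannot be omitted, and that finitely many levels do not suffice.

We also remove the restriction to unital algebras. Write $X_0$ for the open unit ball of a Banach space $X$. A \emph{convex mapping of $X$} is a biholomorphic map $f$ of $X_0$ onto a convex open subset of $X$ with $f(0)=0$ and $Df(0)=I$. An \emph{operator algebra product} on $A$ is a bilinear product for which there is a completely isometric homomorphism of $A$ into some $B(H)$.

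\begin{theorem}\label{thm:B}
Let an operator space $A$ be given a bilinear product, and give $M_n(A)$ the induced matrix product. The product is an operator algebra product if and only if, for every $n$, there is a convex mapping of $M_n(A)$ of the form $Z+Z^2+O(\|Z\|^3)$. It suffices that this hold for infinitely many $n$.
\end{theorem}

Here the product is not assumed to be associative, to be bounded, or to have any kind of unit. Both theorems rest on a rigidity property of convex mappings. It is simplest for $M_\infty(A)$, the norm closure of $\bigcup_n M_n(A)$.

\begin{theorem}\label{thm:C}
For every operator space $A$, the convex mappings of $M_\infty(A)$ are exactly the maps $\Phi$ formed with the operator algebra products on $M_\infty(A)$.
\end{theorem}

For finite $n\ge 3$, a convex mapping of $M_n(A)$ agrees to order $n$ with the map $\Phi$ of an associative product (Proposition~\ref{prop:jet}). Equality can fail for every finite $n$ (Proposition~\ref{prop:OH}).

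Theorem~\ref{thm:C} is modeled on the theorem of Mok and Tsai \cite{MT}: up to affine maps and automorphisms, the convex realizations of a finite dimensional irreducible bounded symmetric domain of rank at least two are the Harish-Chandra realization and its Cayley transforms. The idea of playing convexity against flat pieces of the boundary comes from their work and from Suffridge \cite{Suf}. Our balls, however, need have no nonlinear automorphisms. Helton, Klep, McCullough and Vol\v{c}i\v{c} \cite{HKMV} obtain maps of the form $\Phi$ when $A$ is a space of finite matrices, the map is a free mapping, and the target is a free spectrahedron. We assume no matricial structure on the map or on its image.

Operator algebra products were described by Kaneda and Paulsen \cite{KP,Kan} through quasimultipliers in the injective envelope, and related metric characterizations appear in \cite{BN}. The selfadjoint antecedents of Theorem~\ref{thm:A} are \cite{BKU} and \cite{NR03}; for a recent order theoretic counterpart see \cite{Tie}.

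The results we quote are collected in subsection 1.2. Section 2 extracts an associative product from a convex mapping, and section 3 proves Theorems~\ref{thm:B} and~\ref{thm:C}. In section 4 a unit is produced from the vertex of a cone, and the different levels are compared. Theorem~\ref{thm:A} is proved in section 5.

\subsection{Background}
All spaces are complex, and operator spaces are complete. For Ruan's theorem, Smith's lemma and the Arveson--Wittstock extension theorem see \cite{Pau}. A \emph{TRO} is a closed space of operators stable under $xy^*z$. It is a $JB^*$-triple under $\frac12(xy^*z+zy^*x)$. The $JB^*$-triples are the Banach spaces whose open unit balls are symmetric domains, and their surjective linear isometries preserve triple products \cite{Kau}.

A holomorphic map $h:X_0\to X$ is a \emph{complete vector field} if its flow in $X_0$ exists for all real times. The \emph{symmetric part} $S(X)$ is the set of the values $h(0)$ of such fields. A functional $\phi$ \emph{norms} $x$ if $\|\phi\|=1$ and $\phi(x)=\|x\|$.

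\begin{theorem}[\cite{KU,BKU,Sta}; see \cite{Ara87}]\label{thm:sym}
Let $X$ be a Banach space.
\begin{enumerate}
\item[(a)] Every complete vector field is uniquely of the form $a+\delta z-Q_a(z)$, where $\delta$ is a bounded operator generating a group of isometries and $Q_a$ is a homogeneous quadratic polynomial. The field $a-Q_a(z)$ is complete. The set $S(X)$ is a closed subspace, invariant under surjective linear isometries, and $a\mapsto Q_a$ is continuous and conjugate linear.
\item[(b)] Let $\{x,a,z\}$ be the polarization of $Q_a$. With this product $S(X)$ is a $JB^*$-triple, and for $a,b,y\in S(X)$ and $x,z\in X$,
\[
\{a,b,\{x,y,z\}\}=\{\{a,b,x\},y,z\}-\{x,\{b,a,y\},z\}+\{x,y,\{a,b,z\}\}.
\]
\item[(c)] If $\phi$ norms a unit vector $x$, then $\phi(Q_a(x))=\overline{\phi(a)}$.
\item[(d)] If $P$ is a contractive projection and $h$ is complete, then $P\circ h$ restricts to a complete vector field on $(PX)_0$. In particular $P(S(X))\subset S(PX)$.
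\end{enumerate}
\end{theorem}

\begin{theorem}[Harris \cite{Har71}]\label{thm:harris}
A continuous homogeneous polynomial $R:X\to X$ is zero if $\phi(R(x))=0$ whenever $\phi$ norms a unit vector $x$.
\end{theorem}

\begin{theorem}[Blecher, Ruan, Sinclair \cite{BRS}]\label{thm:BRS}
A product on an operator space is an operator algebra product if it has a unit of norm one and $\|YZ\|\le\|Y\|\|Z\|$ for square matrices of all sizes.
\end{theorem}

\begin{theorem}[Neal, Russo \cite{NR03}]\label{thm:TRO}
An operator space $T$ is completely isometric to a TRO if $M_n(T)$ is a $JB^*$-triple for all $n\ge2$.
\end{theorem}

\begin{theorem}[Rodr\'iguez Palacios \cite{Rod}]\label{thm:rod}
If an associative algebra is a $JB^*$-algebra for the symmetrized product and some norm and involution, then it is a $C^*$-algebra for that norm and involution.
\end{theorem}

The last result we need is a consequence of the noncommutative Grothendieck inequality.

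\begin{theorem}[Haagerup \cite{Haa}]\label{thm:haa}
A bounded bilinear form on a $C^*$-algebra $D$ has a unique separately normal extension to $D^{**}$. The extension has the same norm and is jointly strong$^*$ continuous on bounded sets.
\end{theorem}

\section{Construction of the algebra product}

We write $f=\sum f_k$ for the Taylor series at $0$. The same symbol denotes a homogeneous polynomial and its symmetric multilinear form. The first lemma consists of standard uses of the Schwarz lemma; compare \cite{Suf}.

\begin{lemma}\label{lem:basic}
Let $f$ be a convex mapping of a Banach space $X$.
\begin{enumerate}
\item[(a)] $\|f^{-1}((1-t)f(x)+tf(y))\|\le\max(\|x\|,\|y\|)$ for $x,y\in X_0$ and $0\le t\le1$.
\item[(b)] $\|f_k(x)\|\le\|x\|^k$.
\item[(c)] $|\phi(f_2(x-y))|\le 8-4|\phi(x+y)|$ if $x,y\in X$ and $\phi\in X^*$ have norm at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
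Part (a) is the Schwarz lemma on the ball of $X\oplus_\infty X$. For (b), let $\|x\|=1$ and let $\omega$ be a primitive $k$th root of unity. Apply Cauchy's estimate on the unit disc to
\[
f^{-1}\Big(\frac1k\sum_{j=1}^k f(\omega^j\zeta x)\Big)=\zeta^kf_k(x)+\cdots.
\]
For (c), the function
\[
\zeta^{-1}\phi\big(f^{-1}(\tfrac12f(\zeta x)+\tfrac12f(\zeta y))\big)=\tfrac12\phi(x+y)+\tfrac{\zeta}{4}\phi(f_2(x-y))+\cdots
\]
is bounded by one, by (a). So its first two coefficients satisfy $|a_1|\le1-|a_0|^2\le2(1-|a_0|)$.
\end{proof}

For the rest of this section, $X=M_n(A)$ with $3\le n\le\infty$. A \emph{scalar matrix} is a bounded operator on $\ell_2^n$. Matrices, rows and columns are called \emph{finite} if they have finitely many nonzero entries. For finite idempotent scalar matrices $p,q$, put $p^\perp=1-p$, $q^\perp=1-q$ and $Pz=p^\perp zq^\perp$.

An identity that is polynomial in $p$ and $q$, and holds for finite orthogonal projections, holds for all finite idempotents. Indeed, write $p=gp_0g^{-1}$ with $p_0$ an orthogonal projection, and use that a holomorphic function of $g\in GL_N$ vanishing on the unitary group is zero. Then do the same for $q$. We call this \emph{complexification}.

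\begin{lemma}\label{lem:face}
Let $f$ be a convex mapping of $X$, and let $\Gamma^k_z$ be the term of degree $k$ in $z$ of $\Gamma_z(u,h)=Df(z)^{-1}D^2f(z)(u,h)$. For finite idempotents $p,q$ and all $k\ge0$,
\[
P\,\Gamma_w^k(u,h)=0\qquad\text{if } u\in pXq,\quad w\in p^\perp Xq^\perp,\quad\text{and } h=w\text{ or }h\in p^\perp Xq.
\]
\end{lemma}

\begin{proof}
By complexification we may take $p,q$ orthogonal. Let $0<r=\|w\|<1$, let $\phi\in(PX)^*$ norm $w$, and put $G(y)=\phi(P\,Df(w)^{-1}f(y))$. Differentiating Lemma~\ref{lem:basic}(a) at $t=0$, with $x=w$, gives
\[
\re G(y)\le\re G(w)\qquad(\|y\|\le r).
\]
If $u\in pXq$ and $\|u\|<r$, then $\|w+u\|=r$. The maximum principle gives $G(w+u)=G(w)$, so $w+u$ also maximizes $\re G$ on the closed ball of radius $r$.

Let $h=iw$ or $h\in p^\perp Xq$. For real $t\to0$ we have $\|w+u+th\|\le r+O(t^2)$. In the second case this holds because the norm is at most that of the scalar matrix
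\[
\begin{bmatrix}\|u\|&0\\ |t|\,\|h\|&r\end{bmatrix}.
\]
Thus $w+u+th$ lies within $O(t^2)$ of that ball, and $\re DG(w+u)h=0$. The function $u\mapsto DG(w+u)h$ is holomorphic, hence constant. Its derivative at $u=0$ gives $\phi(P\Gamma_w(u,h))=0$.

Replacing $w$ by its small positive multiples separates the homogeneous terms. Theorem~\ref{thm:harris}, applied on $PX$ to the resulting polynomials in $w$, finishes the proof.
\end{proof}

\begin{definition}
A \emph{module product} on $X$ is a bounded bilinear product such that $(\alpha x)(y\beta)=\alpha(xy)\beta$ for all scalar matrices $\alpha,\beta$.
\end{definition}

Consider elements $z_i=\xi_ia_i\eta_i$, $1\le i\le k$, with $a_i\in A$, finite scalar columns $\xi_i$ and finite scalar rows $\eta_i$. Call them \emph{independent} if the $\xi_i$ are linearly independent and so are the $\eta_i$. For $k\le n$, a bounded $k$-linear map on $X$ is determined by its values on independent families.

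Given such a family, complete $(\xi_i)$ and $(\eta_i)$ to bases. When $n=\infty$, do this in a large $\C^N$ and retain the remaining standard vectors. Let $p_l,q_l$ be the associated rank one idempotents, so that $p_l\xi_j=\delta_{lj}\xi_l$ and $\eta_jq_l=\delta_{lj}\eta_l$.

\begin{lemma}\label{lem:alg}
Let $2\le k\le n$, and let $R:X^k\to X$ be a bounded symmetric $k$-linear map. Suppose that $PR(u,w,\dots,w)=0$ for all finite orthogonal projections $p,q$, all $u\in pXq$ and all $w\in p^\perp Xq^\perp$.
\begin{enumerate}
\item[(a)] If $k\ge3$, then $R=0$.
\item[(b)] If $k=2$, there is a unique module product with $2R(x,y)=xy+yx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Complexify and polarize the hypothesis, and apply it with $p_l,q_l$, $l\le k$, to an independent family. In the chosen bases, the $(i,j)$ entry of $R(z_1,\dots,z_k)$ vanishes as soon as some $l\le k$ differs from both $i$ and $j$. This proves (a). For $k=2$ it gives
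\[
2R(z_1,z_2)=\xi_1s\eta_2+\xi_2s'\eta_1\qquad\text{for some }s,s'\in A.
\]

Fix everything except $\xi_1$. If $\xi_1,\xi_1',\xi_2$ are linearly independent, additivity of $R$ gives $s(\xi_1)=s(\xi_1+\xi_1')=s(\xi_1')$. Since $n\ge3$, any two admissible columns can be compared in this way with a third. So $s$ does not depend on $\xi_1$. Likewise it does not depend on $\eta_2$.

Write $s=s(a_1,\eta_1,\xi_2,a_2)$, and set $s=0$ if $\eta_1=0$ or $\xi_2=0$. We have $s=2\theta R(z_1,z_2)\omega$ whenever the row $\theta$ and the column $\omega$ satisfy $\theta\xi_1=\eta_2\omega=1$ and $\theta\xi_2=0$. A single choice of $\xi_1$ and $\theta$ serves for all $\xi_2$ in a given plane. Hence $s$ is linear in $\xi_2$, and similarly in $\eta_1$. It is also bounded and bilinear in $a_1,a_2$. Therefore
\[
(\xi_1a_1\eta_1)(\xi_2a_2\eta_2)=\xi_1\,s(a_1,\eta_1,\xi_2,a_2)\,\eta_2
\]
defines a product on the finite matrices, with the module property for finite $\alpha,\beta$. Symmetry of $R$ gives $s'=s(a_2,\eta_2,\xi_1,a_1)$, so $2R(x,y)=xy+yx$.

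For finite $n$ the product is bounded. If $n=\infty$ and $x,y\in M_N(A)$, let $\alpha$ be the partial isometry moving the first $N$ coordinates to the next $N$. Then $xy=2\alpha^*R(\alpha x,y)$. So the product is bounded, and it extends to a module product on $X$.

Finally, every module product satisfies $z_1z_2\in\xi_1A\eta_2$. On independent pairs it is therefore determined by its symmetrization, which gives uniqueness.
\end{proof}

\begin{proposition}\label{prop:jet}
Let $f$ be a convex mapping of $M_n(A)$, $3\le n\le\infty$. There is a unique module product with $f_2(z)=z^2$. It is associative, and $f_k(z)=z^k$ for every positive integer $k\le n$.
\end{proposition}

\begin{proof}
Since $\Gamma^0=2f_2$, Lemmas~\ref{lem:face} and~\ref{lem:alg}(b) give the product. Next,
\[
\Gamma^1_w(u,h)=6f_3(w,u,h)-4f_2(w,f_2(u,h)).
\]
Let $\tau(z)=\frac12(z(zz)+(zz)z)$. Take $u,w$ as in Lemma~\ref{lem:face}, and $h\in p^\perp Xq$. By the module property, $P$ annihilates every product that begins with $u$, or ends with $u$ or $h$. Thus
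\[
6Pf_3(w,u,w)=4Pf_2(w,f_2(u,w))=w(uw)+(wu)w=6P\tau(w,u,w),
\]
and $f_3=\tau$ by Lemma~\ref{lem:alg}(a). The identity $P\Gamma^1_w(u,h)=0$ now reads
\[
\tfrac12\big(h(uw)+(hu)w\big)=(hu)w.
\]
For an independent family $z_1,z_2,z_3$, take $p=p_2$, $q=q_1+q_2$ and $(h,u,w)=(z_1,z_2,z_3)$. We get $z_1(z_2z_3)=(z_1z_2)z_3$, so the product is associative.

Near $0$ we can now form $\Phi$, with a unit adjoined. It satisfies
\begin{align}
D\Phi(z)^{-1}y&=(1-z)y(1-z),\label{eq:DPhi}\\
D\Phi(z)^{-1}D^2\Phi(z)(u,h)&=u(1-z)^{-1}h+h(1-z)^{-1}u.\notag
\end{align}
The last expression is annihilated by $P$ when $u\in pXq$. Suppose that $3\le k\le n$ and that $f_j=\Phi_j$ for $j<k$. Then $\Gamma_z^{k-2}(u,h)$ differs from the corresponding term for $\Phi$ by $k(k-1)(f_k-\Phi_k)(u,h,z,\dots,z)$. Lemma~\ref{lem:face} with $h=w$, followed by Lemma~\ref{lem:alg}(a), gives $f_k=\Phi_k$.
\end{proof}

\section{Operator algebras without a unit}

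Theorem~\ref{thm:BRS} requires a unit, so we need a criterion for adjoining one. Let $A^1=A\oplus\C1$. The Cayley transform is used below in the spirit of Meyer's proof \cite{Mey} that the unitization of an operator algebra is unique.

\begin{proposition}\label{prop:schur}
Let $A$ be an operator space with an associative product such that $1-d$ is invertible in $A^1$ for all $d\in A_0$. Suppose that, for every $k$,
\begin{equation}\label{eq:schur}
\begin{bmatrix}a&x\\y&d\end{bmatrix}\in M_{k+1}(A)_0,\quad d\in A\qquad\Longrightarrow\qquad \|a+x(1-d)^{-1}y\|<1.
\end{equation}
Then the product is an operator algebra product.
\end{proposition}

\begin{proof}
Let $Z$ be the matrix in \eqref{eq:schur}, and put $Z'=a+x(1-d)^{-1}y$. By block elimination and induction, $1-Z$ is invertible, and $(1-Z')^{-1}$ is the upper left corner of its inverse. Put
\[
\kappa(Z)=(1+Z)(1-Z)^{-1}=2(1-Z)^{-1}-1,\qquad \Sigma_n=\kappa(M_n(A)_0).
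\]
The family $(\Sigma_n)$ is thus closed under direct sums, and under $\sigma\mapsto\gamma^*\sigma\gamma$ for scalar isometries $\gamma$.

Let $C_n\subset M_n(A^1)$ consist of the elements $\gamma^*\sigma\gamma+ih$, where $\sigma\in\Sigma_k$ for some $k$, the matrix $\gamma\in M_{k,n}$ is injective, and $h=h^*\in M_n$. The family $(C_n)$ is closed under direct sums and under congruence by injective scalar matrices. Hence it is closed under sums and positive multiples. Since $1\in\Sigma_n$, it is also closed under addition of positive semidefinite scalar matrices.

By polar decomposition we may take $k=n$ and $\gamma$ positive definite. Let $\chi:M_n(A^1)\to M_n$ be the scalar part. Then $\re\chi(W)$ is positive definite for $W\in C_n$, and $\chi(W)=1$ forces $W\in\Sigma_n$.

For $h=h^*\in M_n$, put $\alpha=1+ih$ and let $\tau=-\alpha^{-1}\alpha^*$, which is unitary. If $T\in M_n(A^1)$ and $1-T$ is invertible, then $\kappa(T)+ih=\alpha(1-\tau T)(1-T)^{-1}$. So $\kappa(T)+ih$ is invertible if and only if $1-\tau T$ is, and in that case
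\begin{equation}\label{eq:inv}
\alpha^*(\kappa(T)+ih)^{-1}\alpha=\alpha^*(1-T)(1-\tau T)^{-1}=\kappa(\tau T)-ih.
\end{equation}
Taking $T\in M_n(A)_0$ shows that every element of $C_n$ has an inverse in $C_n$. Define
\[
D_n=\kappa^{-1}(C_n)=\{1-2(1+W)^{-1}:W\in C_n\}.
\]
By \eqref{eq:inv}, $\tau D_n\subset D_n$. The matrices $\tau$ generate the unitary group, and $D_n$ is invariant under unitary conjugation. Hence $D_n$ is invariant under multiplication by unitaries on either side.

The family $(D_n)$ is closed under direct sums. To see that it is closed under compressions, let $\gamma\in M_{n,k}$ be an isometry and $W\in C_n$. Put $W'=W+1-\gamma\gamma^*\in C_n$ and $R=\gamma^*(W')^{-1}\gamma\in C_k$. Then $(1+W)(W')^{-1}\gamma=\gamma(1+R)$, so
\[
\gamma^*(1+W)^{-1}\gamma=R(1+R)^{-1}=(1+R^{-1})^{-1},
\]
with $R^{-1}\in C_k$, as required.

It follows that $D_n$ is convex, and hence invariant under multiplication by scalar contractions on either side. We also have $D_n\cap M_n(A)=M_n(A)_0$ and $\chi(D_n)=(M_n)_0\subset D_n$. The Minkowski functionals of the $D_n$ are therefore complete norms that satisfy Ruan's axioms, extend the given norms, and give $\|1\|=1$.

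If $T\in D_n$, then $\kappa(T^2)=\frac12(\kappa(T)+\kappa(-T))\in C_n$. Thus $\|T^2\|\le\|T\|^2$ at every level. Applying this to $T=\left[\begin{smallmatrix}0&Y\\Z&0\end{smallmatrix}\right]$ with $\|Y\|=\|Z\|=1$ gives $\|YZ\|\le1$. Now Theorem~\ref{thm:BRS} applies to $A^1$.
\end{proof}

Convexity is linked to \eqref{eq:schur} by the identity
\begin{equation}\label{eq:mean}
\tfrac12\Phi(Z+Y)+\tfrac12\Phi(Z-Y)=\Phi(F),\qquad F=Z+Y(1-Z)^{-1}Y.
\end{equation}
It holds whenever $b=1-Z$ and $b\pm Y$ are invertible, because $1-F=(b+Y)b^{-1}(b-Y)$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Necessity follows from \eqref{eq:image}. Conversely, let $f^{(n)}$ be the given mappings, for infinitely many $n\ge3$. Lemma~\ref{lem:basic}(b) gives $\|Z^2\|\le\|Z\|^2$ at all levels. As above, the matrix products are contractive. They are module products, so they are associative by Proposition~\ref{prop:jet}. Thus $M_\infty(A)$ is a Banach algebra. The same two results give
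\[
\|f^{(n)}(Z)-\Phi(Z)\|\le \frac{2r^{n+1}}{1-r}\qquad(Z\in M_n(A),\ \|Z\|\le r<1).
\]

Let $Z,Y$ be finite matrices with $\|Z\pm Y\|\le r<1$. For large $n$, Lemma~\ref{lem:basic}(a) gives $F_n\in M_n(A)$ with $\|F_n\|\le r$ and
\[
f^{(n)}(F_n)=\tfrac12f^{(n)}(Z+Y)+\tfrac12f^{(n)}(Z-Y).
\]
By \eqref{eq:mean}, $(1-F_n)^{-1}\to(1-F)^{-1}$. Hence $F_n\to F$ and $\|F\|\le r$. Take for $Z$ and $Y$ the block diagonal and off-diagonal parts of the matrix in \eqref{eq:schur}. The upper left corner of $F$ is then $a+x(1-d)^{-1}y$, and Proposition~\ref{prop:schur} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
One direction again follows from \eqref{eq:image}. Let $f$ be a convex mapping of $X=M_\infty(A)$. By Proposition~\ref{prop:jet} and Lemma~\ref{lem:basic}(b), $f=\Phi$ for an associative module product with $\|z^k\|\le\|z\|^k$.

Let $\|Z\pm Y\|\le r<1$, and let $\alpha,\beta$ be unitary scalar matrices. Applying \eqref{eq:mean} and Lemma~\ref{lem:basic}(a) to $\alpha Z\beta$ and $\alpha Y\beta$ gives
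\begin{equation}\label{eq:twist}
\|Z+(Y\beta)(1-\alpha Z\beta)^{-1}(\alpha Y)\|\le r.
\end{equation}
Following Harris \cite{Har72}, write a strict contraction $\alpha$ as the value at $\zeta=0$ of
\[
(1-\alpha\alpha^*)^{-1/2}(\zeta+\alpha)(1+\zeta\alpha^*)^{-1}(1-\alpha^*\alpha)^{1/2},
\]
which is unitary for $|\zeta|=1$. Do the same for $\beta$. The maximum principle and continuity extend \eqref{eq:twist} to all contractions $\alpha,\beta$.

Choose isometries $s_1,\dots,s_{k+1}$ of $\ell_2$ with orthogonal ranges. The map $[z_{ij}]\mapsto\sum s_iz_{ij}s_j^*$ embeds $M_{k+1}(X)$ isometrically in $X$. Given a matrix over $X$ as in \eqref{eq:schur}, let $Z,Y$ be the images of its block diagonal and off-diagonal parts. With $\alpha=s_{k+1}^*$ and $\beta=s_{k+1}$, the element in \eqref{eq:twist} is
\[
Z+\sum_{i,j\le k}s_i\big(x_i(1-d)^{-1}y_j\big)s_j^*.
\]
So \eqref{eq:schur} holds for the operator space $X$, and Proposition~\ref{prop:schur} applies.
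\end{proof}

The \emph{recession cone} of a convex set $\Omega$ is the set of $y$ with $\Omega+ty\subset\Omega$ for all $t\ge0$.

\begin{corollary}\label{cor:cai}
An operator space $A$ is completely isometric to an operator algebra with a contractive approximate identity if and only if $M_\infty(A)$ has a convex mapping that commutes with conjugation by scalar unitaries and whose image has a recession cone $R$ with $R-R=M_\infty(A)$.
\end{corollary}

\begin{proof}
By \eqref{eq:image}, the recession cone of the image of $\Phi$ is $\{y:y+y^*\ge0\}$. Blecher and Read \cite[Section 2]{BR} proved that an operator algebra has a contractive approximate identity if and only if each of its elements is a difference of two elements of this cone. This gives necessity.

Conversely, by Theorem~\ref{thm:C} and the same result, the module product of the given mapping makes $M_\infty(A)$ an operator algebra with a contractive approximate identity. Uniqueness in Proposition~\ref{prop:jet} shows that conjugation by a scalar unitary $\alpha$ is multiplicative, that is, $(x\alpha^*)(\alpha y)=xy$. Hence $(x\alpha)y=x(\alpha y)$ for all scalar matrices $\alpha$. The $(1,1)$ corner, a copy of $A$, is a subalgebra, and the $(1,1)$ corners of the approximate identity form one for it.
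\end{proof}

\section{Construction of the unit}

From now on all spaces are nonzero. Suppose that $X_0$ is biholomorphic to a convex cone. After an affine change of the target, we have a convex mapping $f$ of $X$ whose image is a cone with some vertex $-c$. The dilations of this cone pull back to a flow on $X_0$ with generator $Df(z)^{-1}(f(z)+c)$. By Theorem~\ref{thm:sym}(a), $c\in S(X)$ and
\begin{equation}\label{eq:euler}
Df(z)^{-1}(f(z)+c)=c+\delta z-Q_c(z),\qquad \delta z=z-2f_2(c,z),
\end{equation}
where $\exp(t\delta)$ is an isometry for every real $t$.

\begin{definition}
A \emph{M\"obius product} on a Banach space is a bounded associative product with a unit $\e$ such that the vector field $\e-z^2$ is complete.
\end{definition}

\begin{lemma}\label{lem:unit}
Let $X=M_n(A)$, $3\le n<\infty$. If $X_0$ is biholomorphic to a convex cone, then $X$ has a M\"obius module product.
\end{lemma}

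\begin{proof}
Give $X$ the product of Proposition~\ref{prop:jet}. The terms of degree at most two in \eqref{eq:euler} involve only $f_1,f_2,f_3$, so they can be computed from \eqref{eq:DPhi}:
\[
\delta z=z-cz-zc,\qquad Q_c(z)=z^2-zcz.
\]
Hence, for real $t$,
\begin{equation}\label{eq:iso}
\|z\|=e^t\,\|\exp(-tc)\,z\exp(-tc)\|.
\end{equation}
Taking $z=c$ shows that every nonzero point of the spectrum of $c$ in $X^1$ has real part $\frac12$. Let $\e\in X$ be the Riesz idempotent of the nonzero spectrum. For each $\varepsilon>0$, as $t\to-\infty$,
\[
\|\exp(-tc)(1-\e)\|=O(e^{\varepsilon|t|}),\qquad \|\exp(-tc)\|=O(e^{(1/2+\varepsilon)|t|}).
\]
So \eqref{eq:iso} forces $(1-\e)X=0=X(1-\e)$. Thus $\e$ is a unit for $X$, and $d=c(\e-c)$ has its spectrum, relative to $X$, in $[\frac14,\infty)$.

Put $Lz=\{c,c,z\}=\frac12(dz+zd)$. If $y\in S(X)$ and $Q_y(z)=zy'z$ for some $y'\in X$, then Theorem~\ref{thm:sym}(b) gives $Ly\in S(X)$ and
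\[
Q_{Ly}(z)=(Lz)y'z+zy'(Lz)-L(zy'z)=z(Ly')z.
\]
Consequently $g(d)c\in S(X)$ and $Q_{g(d)c}(z)=z\,g(d)(\e-c)\,z$ for every real polynomial $g$. The binomial series about a large positive number exhibits $d^{-1/2}$ as a limit of elements $g(d)$. Therefore $v=d^{-1/2}c$ lies in $S(X)$, its inverse is $d^{-1/2}(\e-c)$, and $Q_v(z)=zv^{-1}z$. The product $xv^{-1}y$, with unit $v$, has the required properties.
\end{proof}

The next lemma is essentially known; see \cite{BKU,Ara94}. We include a proof because our products are not assumed contractive. A \emph{state} is a functional that norms $\e$. Let $\mathcal P$ be the set of nonnegative multiples of states, and let $X_h$ be the set of elements on which all states are real.

\begin{lemma}\label{lem:cayley}
Let $X$ be a Banach space with a M\"obius product.
\begin{enumerate}
\item[(a)] We have $\|\e\|=1$, and $\kappa(z)=(\e+z)(\e-z)^{-1}$ maps $X_0$ biholomorphically onto the convex cone $C=\{w:\re\phi(w)>0\text{ for all states }\phi\}$.
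\item[(b)] We have $\|w\|\le2\sup\{|\phi(w)|:\phi\text{ a state}\}$ and $\mathcal P=\{\psi:\re\psi\ge0\text{ on }C\}$.
\item[(c)] We have $S(X)=X_h\oplus iX_h$ and $Q_a(z)=za^*z$, where $(k+ik')^*=k-ik'$ for $k,k'\in X_h$. For $k\in X_h$, the map $z\mapsto\exp(ik)z\exp(ik)$ is an isometry, and $\exp(k)\,C\exp(k)=C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g_t$ be the flow of $\e-z^2$, and put $s=\tanh t$. For small $z$, solving the differential equation gives $g_t(z)=(z+s\e)(\e+sz)^{-1}$. By the identity theorem,
\[
(\e+sz)(\e-sg_t(z))=(\e-sg_t(z))(\e+sz)=(1-s^2)\e\qquad(z\in X_0).
\]
As $X_0$ is open, $\e\pm z$ is invertible for all $z\in X_0$. So $\e\notin X_0$, whereas $s\e=g_t(0)\in X_0$. This gives $\|\e\|=1$.

The map $\kappa$ is biholomorphic onto an open set, and $\kappa\circ g_t=e^{2t}\kappa$. Hence $\kappa(X_0)$ is invariant under positive dilations. As $\varepsilon\downarrow0$,
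\[
\|\kappa^{-1}(\varepsilon w)\|=\|\e-2\varepsilon w\|+O(\varepsilon^2)=1-2\varepsilon\min_{\phi\text{ a state}}\re\phi(w)+o(\varepsilon).
\]
Thus $C\subset\kappa(X_0)\subset\overline C$, and openness gives $\kappa(X_0)=C$.

(b) If the supremum is less than one, then $\kappa^{-1}(\e+\zeta w)=\frac12\zeta w+\cdots$ lies in $X_0$ for $|\zeta|<1$. So $\|w\|\le2$. If $\re\psi\ge0$ on $C$, then $\psi(\e)$ is real because $\e+it\e\in C$ for real $t$. Also $\|\psi\|\le\psi(\e)$ because $\e+X_0\subset C$. The other inclusion is clear.

(c) For $k\in X_h$, the constant field $ik$ is complete on $C$. Its pullback to $X_0$ is $\frac i2(\e-z)k(\e-z)$. By Theorem~\ref{thm:sym}(a), $k\in S(X)$, $Q_k(z)=zkz$, and $z\mapsto i(kz+zk)$ generates isometries. The map $\kappa$ carries the complete field $k-zkz$ to $kw+wk$, whose flow therefore preserves $C$.

If $a\in S(X)$, then $a+Q_a(\e)$ and $i(a-Q_a(\e))$ lie in $X_h$ by Theorem~\ref{thm:sym}(c). So $S(X)=X_h+iX_h$, and the sum is direct by (b).
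\end{proof}

We write $\epsilon_{ij}$ for the scalar matrix units.

\begin{lemma}\label{lem:cstar}
Let $X=M_n(A)$, $3\le n<\infty$, have a M\"obius module product. Then $\Delta=S(X)$ is a $C^*$-algebra in this product. Moreover, the von Neumann algebra $\Delta^{**}\subset M_n(A^{**})$ contains a unitary of the form $w\otimes I_n$.
\end{lemma}

\begin{proof}
The element $\e$ is a unitary tripotent of the $JB^*$-triple $\Delta$. Hence $\Delta$ is a $JB^*$-algebra \cite{BKU}, with product $\{a,\e,b\}=\frac12(ab+ba)$ and involution $\{\e,a,\e\}=a^*$.

Define unital homomorphisms $\lambda,\rho:M_n\to X$ by $\lambda(\alpha)=\alpha\e$ and $\rho(\alpha)=\e\alpha$. Then $\lambda(\alpha)z=\alpha z$ and $z\rho(\alpha)=z\alpha$. Multiplication by $\alpha$ on either side is a linear combination of surjective isometries, so it preserves $\Delta$. Thus $\lambda$ and $\rho$ take values in $\Delta$, and $\lambda(\alpha)\Delta\subset\Delta$. Using the Jordan product, we also get $\Delta\lambda(\alpha)\subset\Delta$.

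For $a,b\in\Delta$, put $a_j=\lambda(\epsilon_{1i})a\lambda(\epsilon_{j2})$ and $b_j=\lambda(\epsilon_{2j})b\lambda(\epsilon_{k3})$. Since $b_ja_j=0$, we have $a_jb_j\in\Delta$. Summing over $j$ gives $\lambda(\epsilon_{1i})ab\lambda(\epsilon_{k3})\in\Delta$ for all $i,k$, and so $ab\in\Delta$. By Theorem~\ref{thm:rod}, $\Delta$ is a $C^*$-algebra.

The homomorphisms $\lambda$ and $\rho$ are contractive, hence are $*$-homomorphisms. By comparison of projections, two unital $*$-homomorphisms of $M_n$ into a von Neumann algebra are unitarily equivalent. So some unitary $W\in\Delta^{**}$ satisfies $\lambda(\alpha)W=W\rho(\alpha)$, that is, $\alpha W=W\alpha$, for all $\alpha$. Then $W=w\otimes I_n$.
\end{proof}

The units found at different levels are so far unrelated. The following proposition connects the levels.

\begin{proposition}\label{prop:stable}
If $3\le n<\infty$ and $M_n(A)$ has a M\"obius module product, then $S(M_n(A))=M_n(S(A))$.
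\end{proposition}

\begin{proof}
Keep the notation of Lemma~\ref{lem:cstar}. Since $\Delta$ is an $M_n$-bimodule, Theorem~\ref{thm:sym}(d) gives $\Delta\subset M_n(S(A))$. For the converse it suffices to show that $\hat a=a\otimes\epsilon_{11}$ lies in $\Delta$ when $a\in S(A)$.

Choose a net $x_i\in A_0$ converging weak$^*$ to $w$, and let $a^\sharp\in X^{**}$ be a weak$^*$ cluster point of $Q_a(x_i)\otimes\epsilon_{11}$. We claim that
\begin{equation}\label{eq:sharp}
\langle a^\sharp,\Psi\rangle=\overline{\Psi(\hat a)}\qquad\text{whenever }\Psi\in X^*\text{ and }\Psi(W)=\|\Psi\|.
\end{equation}
Put $\psi_j=\Psi(\,\cdot\otimes\epsilon_{jj})$. Then $\sum\|\psi_j\|\le\|\Psi\|=\sum\psi_j(w)$, so $\psi_1(x_i)\to\|\psi_1\|$. The Bishop--Phelps--Bollob\'as theorem and Theorem~\ref{thm:sym}(c) give $\psi_1(Q_a(x_i))\to\overline{\psi_1(a)}$. This proves \eqref{eq:sharp}.

We now transfer \eqref{eq:sharp} from $W$ to $\e$. For $\phi\in X^*$ and $z\in X$, extend the form $(b,b')\mapsto\phi(bzb')$ from $\Delta$ to $\Delta^{**}$ by Theorem~\ref{thm:haa}, keeping the notation. Define $U_b:X^*\to X^*$ by $(U_b\phi)(z)=\phi(bzb)$. This is a continuous quadratic polynomial in $b\in\Delta^{**}$. Write $W=g^2$, where $g=\exp(ik)$ and $k=k^*\in\Delta^{**}$.

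Lemma~\ref{lem:cayley}(b),(c), Kaplansky's density theorem and strong$^*$ continuity give
\[
\|U_{g^*}\|\le1,\qquad U_b\mathcal P\subset\mathcal P\quad(b\ge0).
\]
Strong$^*$ continuity also gives $(U_{b'}U_b\phi)(z)=\phi((bb')z(b'b))$, so $U_{g^*}U_g=I$. For $y\in\Delta$, the value $(U_b\phi)(y)$ is $\phi(byb)$ computed in $\Delta^{**}$, and by normality this persists for $y\in\Delta^{**}$. Hence $(U_{g^*}\phi)(W)=\phi(\e)$, and \eqref{eq:sharp} applies to $U_{g^*}\phi$ for every $\phi\in\mathcal P$. Therefore
\[
\overline{\langle a^\sharp,U_{g^*}U_{b^*}\phi\rangle}=(U_{g^*}U_b\phi)(\hat a)\qquad(\phi\in\mathcal P,\ b\ge0).
\]
Both sides are holomorphic polynomials in $b$, so they agree for all $b\in\Delta^{**}$. Taking $b=g$, we find that $a'=a^\sharp\circ U_{g^*}^2\in X^{**}$ satisfies
\[
\langle a',\phi\rangle=\overline{\phi(\hat a)}\qquad(\phi\in\mathcal P).
\]

In particular, $a'$ is weak$^*$ continuous on the compact convex set $\mathcal K=\{\phi\in\mathcal P:\|\phi\|\le1\}$. It is then weak$^*$ continuous on $\mathcal K-\mathcal K+i\mathcal K-i\mathcal K$, which is a topological quotient of $\mathcal K^4$. By Lemma~\ref{lem:cayley}(b) and the bipolar theorem, this set contains a ball of $X^*$ about $0$. So $a'\in X$. Now $\hat a+a'$ and $i(\hat a-a')$ lie in $X_h$, and $\hat a\in\Delta$.
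\end{proof}

It remains to replace $w\in A^{**}$ by an element of $A$. This is where the first level is used.

\begin{proposition}\label{prop:v}
Suppose that $M_n(A)_0$ is biholomorphic to a convex cone for $n=1$ and for all $n$ in an infinite set $\mathcal N$ of integers at least $3$. Then there is $v\in S(A)$ such that, for every $n\in\mathcal N$, the element $V=v\otimes I_n$ satisfies $\{V,V,z\}=z$ for all $z\in S(M_n(A))$.
\end{proposition}

\begin{proof}
Let $T=S(A)$. By Lemma~\ref{lem:unit} and Proposition~\ref{prop:stable}, $M_n(T)=S(M_n(A))$ is a $JB^*$-triple for $n\in\mathcal N$. By Theorem~\ref{thm:sym}(d), $M_n(T)$ is a $JB^*$-triple for all $n$. So Theorem~\ref{thm:TRO} lets us regard $T$ as a TRO.

Fix $n\in\mathcal N$. The unit $\e\in M_n(T)$ of a M\"obius module product satisfies $\e\e^*z+z\e^*\e=2z$ in the TRO operations. It is thus a partial isometry, and $\e\e^*z=z=z\e^*\e$. Consequently the linking $C^*$-algebra $D$ of $T$ is unital, and $T=pDq$ for projections $p,q$ with
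\begin{equation}\label{eq:square}
\e\e^*=p\otimes I_n,\qquad \e^*\e=q\otimes I_n.
\end{equation}

Let $f$, $\delta$ and $c\in T$ be as in \eqref{eq:euler} for the space $A$ itself. We claim that $cc^*$ is invertible in $pDp$ and that $c^*c$ is invertible in $qDq$. Granting this, $v=c(c^*c)^{-1/2}$ satisfies $vv^*=p$ and $v^*v=q$, which proves the proposition.

Suppose that the claim fails. A pure state of the relevant corner vanishing on $cc^*$ or $c^*c$ yields an irreducible representation $\pi$ of $D$ for which $c_0=\pi(c)$ is not invertible as an operator from the range of $\pi(q)$ to that of $\pi(p)$. By \eqref{eq:square} these ranges have the same dimension, and we identify both with one Hilbert space $H\ne0$. Then $B(H)$ is a direct summand of $T^{**}=pD^{**}q$. The normal extension of $\pi$, again written $\pi$, is the projection onto this summand.

Extend the complete contraction $\pi|_T$ to a contraction $\tilde\pi:A\to B(H)$. By Theorem~\ref{thm:haa}, applied to normal functionals on $B(H)$, the restriction of $\tilde\pi\circ f_2$ to $T\times T$ extends to a bounded, symmetric, separately normal bilinear map $R:T^{**}\times T^{**}\to B(H)$.

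Let $\omega$ be a normal functional of norm one on $B(H)$. For $x,y$ in the closed unit ball of $T^{**}$ and real $t$ with $|t|\le1$, we have
\begin{align*}
|\omega(R(x-y,x-y))|&\le8-4|\omega(\pi(x+y))|,\\
|\omega(\pi x)+t\,\omega(\pi x-2R(c,x))|&\le1+Mt^2,
\end{align*}
where $M$ depends only on $\|\delta\|$. On $T$ these follow from Lemma~\ref{lem:basic}(c) and from $\|\exp(t\delta)\|=1$. They pass to $T^{**}$ by Kaplansky's density theorem and strong$^*$ continuity.

Let $\omega$ norm a unit vector $z\in B(H)$. Let $u\in T^{**}$ be orthogonal to $z$, meaning $u^*z=0$ and $uz^*=0$, with $\|u\|\le1$. Then $\|z+\zeta u\|=1$ for $|\zeta|\le1$, so $\omega(\pi u)=0$. Put $x=z+u$ and $y=e^{it}z$ in the first inequality. Its right side is $O(t^2)$, and the terms of first order in $t$ give
\begin{equation}\label{eq:flat}
\omega(R(u,z))=0.
\end{equation}
The second inequality, with $x=z$, gives $\re\omega(R(c,z))=\frac12$. Since $c-c_0$ is orthogonal to $z$, we obtain
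\begin{equation}\label{eq:half}
\re\omega(R(c_0,z))=\tfrac12.
\end{equation}

If $\dim H<\infty$, some rank one $z$ is orthogonal to the singular matrix $c_0$. Then \eqref{eq:flat} contradicts \eqref{eq:half}.

Suppose that $\dim H=\infty$, and let $E$ be a projection of finite rank at least three. By \eqref{eq:flat} and Theorem~\ref{thm:harris}, Lemma~\ref{lem:alg}(b) applies to $ER(\cdot,\cdot)E$ on the scalar matrix algebra $EB(H)E$. A module product on this algebra has the form $xb_Ey$. So $2ER(x,y)E=xb_Ey+yb_Ex$ there, with $b_E=ER(E,E)E$. Let $b$ be a weak$^*$ cluster point of the bounded net $(b_E)$. Then
\[
2R(x,y)=xby+ybx
\]
for finite rank $x,y$, and by separate normality for all $x,y\in B(H)$.

Apply \eqref{eq:half} to $z=\langle\,\cdot\,,\xi\rangle\eta$ and $\omega=\langle\,\cdot\,\xi,\eta\rangle$, for unit vectors $\xi,\eta$. This gives
\[
\re\langle c_0b\eta,\eta\rangle+\re\langle bc_0\xi,\xi\rangle=1.
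\]
Hence $\re(c_0b)=tI$ and $\re(bc_0)=(1-t)I$ for some real $t$. At least one of $c_0b$ and $bc_0$ has a nonzero spectral value, and the other shares it. So $t=1-t=\frac12$. Both operators are then invertible, and so is $c_0$. This contradiction proves the claim.
\end{proof}

\section{Main result}

We can now prove Theorem~\ref{thm:A}, in a slightly stronger form.

\begin{theorem}\label{thm:main}
For a nonzero operator space $A$, the following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is completely isometric to a unital operator algebra.
\item[(b)] $M_n(A)_0$ is biholomorphic to a convex cone for every $n$.
\item[(c)] $M_n(A)_0$ is biholomorphic to a convex cone for $n=1$ and for infinitely many other $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:image}, (a) implies (b), and (b) implies (c). Assume (c), and take $\mathcal N$ and $v$ as in Proposition~\ref{prop:v}. For $n\in\mathcal N$, give $M_n(A)$ a M\"obius module product by Lemma~\ref{lem:unit}. Then $V=v\otimes I_n$ is a unitary of the $C^*$-algebra $S(M_n(A))$, and $Q_V(z)=zV^{-1}z$ by Lemma~\ref{lem:cayley}(c). So $x\cdot y=xV^{-1}y$ is a M\"obius module product with unit $V$.

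Since $V$ commutes with every scalar matrix $\alpha$,
\[
(x\alpha)\cdot y=x\cdot(V\alpha)\cdot y=x\cdot(\alpha V)\cdot y=x\cdot(\alpha y).
\]
Together with the module property, this says that the new product is the matrix product induced by a product $m_n$ on $A$. The unit of $m_n$ is $v$.

Let $n<n'$ in $\mathcal N$. By Theorem~\ref{thm:sym}(d) and the uniqueness of $Q_V$, the products $m_n$ and $m_{n'}$ give the same squares in $M_n(A)$. Squaring $x\otimes\epsilon_{12}+y\otimes\epsilon_{21}$ gives $m_n=m_{n'}$. We thus have a single product on $A$, with a unit of norm one.

By Lemma~\ref{lem:cayley}(a), $\frac12(\kappa(Z)-V)=Z+Z\cdot Z+\cdots$ is a convex mapping of $M_n(A)$ for every $n\in\mathcal N$. Theorem~\ref{thm:B} now gives (a).
\end{proof}

\begin{remark}
The theorem of Neal and Russo is recovered as follows. From (i) in \eqref{eq:NR}, they construct a bilinear product on $A$ with unit $v$ such that $V-Z^2$ is complete at every level \cite[Sections 3 and 4]{NR14}. With $s=\tanh t$, its flow has the expansion
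\[
sV+(1-s^2)(Z-sZ^2)+O(\|Z\|^3).
\]
This computation uses only that $V$ is a unit. Normalizing the flow gives convex mappings $Z-sZ^2+O(\|Z\|^3)$. By Theorem~\ref{thm:B} the product is associative, and Lemma~\ref{lem:cayley}(a) then gives condition (b).
\end{remark}

\begin{remark}
Each part of condition (c) is needed.

\emph{Convexity.} The row space $A=M_{1,2}$ has no element $v$ with $\{v,v,x\}=x$ for all $x$, so it is not isometric to a unital operator algebra. The ball of $M_n(A)$ is biholomorphic to the Siegel domain $\{(W,Y)\in M_n\times M_n:\re W>YY^*\}$. The map $(W,Y)\mapsto(W,(\tr W)^{1/2}Y)$ carries this onto a domain invariant under positive dilations.

\emph{The first level.} Since $\pi_4(U(2))=\mathbb Z/2$, there is a nontrivial Hermitian vector bundle $E$ of rank two over $S^5$. Let $A$ be the TRO of continuous bundle maps from the trivial rank two bundle to $E$. As $\pi_4(U(k))=0$ for $k\ge3$, the space $M_n(A)$ is isometric to $C(S^5,M_{2n})$ for every $n\ge2$. But an element $v$ with $\{v,v,x\}=x$ for all $x\in A$ would trivialize $E$.

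\emph{Infinitely many levels.} Given $N$, let $A$ be $M_{N+1}$ with the matrix norms induced by all complete contractions $M_{N+1}\to M_N$. By Smith's lemma, the norms are unchanged up to level $N$. The symmetric part of a unital operator algebra $B$ is $B\cap B^*$ \cite{AS}. So if $B$ is isometric to $A$, it is a $C^*$-algebra, and hence is $M_{N+1}$. But $A$ is not completely isometric to $M_{N+1}$. The identity map into the opposite operator space has completely bounded norm at most $N$ for the former and $N+1$ for the latter.
\end{remark}

Finally, Theorem~\ref{thm:C} has no counterpart at any finite level, although by \cite{MT} it has one when $A=\C$ and $n\ge 2$. Let $OH_d$ be Pisier's operator Hilbert space \cite{Pis}.

\begin{proposition}\label{prop:OH}
For every $n$, the space $M_n(OH_{n^2})$ has a convex mapping $Z+R(Z)$, where $R$ is a nonzero homogeneous polynomial of degree $6n^2$. This mapping is not the map $\Phi$ of any associative product.
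\end{proposition}

\begin{proof}
Let $d=n^2$. The elements of $X=M_n(OH_d)$ are tuples $Z=(Z_1,\dots,Z_d)$ in $M_n$, and
\[
\|Z\|^2=\max\sum_i\tr(\alpha Z_i\beta Z_i^*),
\]
the maximum being over positive $\alpha,\beta$ of Hilbert--Schmidt norm one. A maximizing pair satisfies $\sum Z_i\beta Z_i^*=\|Z\|^2\alpha$ and $\sum Z_i^*\alpha Z_i=\|Z\|^2\beta$. Below, $c_1,c_2,\dots$ are positive constants depending only on $n$.

Let $g(Z)$ be the determinant, and $\sigma$ the least singular value, of the $d\times d$ matrix whose rows list the entries of the $Z_i$. On $X_0$ we have $\sigma\ge c_1|g(Z)|$. Also $\sum_i|\langle Z_i\xi,\eta\rangle|^2\ge\sigma^2$ for unit vectors $\xi,\eta$. Since $\tr\alpha,\tr\beta\ge1$, a maximizing pair for $Z\in X_0$ satisfies $\alpha,\beta\ge\sigma^2I$. The parallelogram law for this pair gives
\[
1-\|Z\|\ge c_2|g(Z)|^4\|Y\|^2\qquad\text{whenever }Z\pm Y\in X_0.
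\]

Apply this to $Z+tY$ and $Y/2$ for real $|t|\le\frac12$, noting that $1-\|Z+tY\|\le2(1-\|Z\|)$. For polynomials of degree at most $d$, the supremum norms on $[-\frac12,\frac12]$ and $[-1,1]$ are equivalent. Hence
\[
1-\|Z\|\ge c_3\mu^4\|Y\|^2,\qquad \mu=\max_{-1\le t\le1}|g(Z+tY)|.
\]

Fix a unit vector $E\in X$ and put $R=\varepsilon g^6E$. Estimating the second derivative along the segment, we see that $S=\frac12R(Z+Y)+\frac12R(Z-Y)-R(Z)$ satisfies
\[
\|S\|\le c_4\varepsilon\mu^4\|Y\|^2\le c_5\varepsilon(1-\|Z\|).
\]
Choose $\varepsilon>0$ so small that $c_5\varepsilon\le\frac14$ and $R$ is $\frac12$-Lipschitz on $X_0$. Then $f=I+R$ is biholomorphic from $X_0$ onto an open set.

The map $F\mapsto Z+S-R(F)+R(Z)$ is a contraction of the closed ball with center $Z$ and radius $\frac12(1-\|Z\|)$. Its fixed point satisfies $f(F)=\frac12f(Z+Y)+\frac12f(Z-Y)$. So the open set $f(X_0)$ is midpoint convex, and therefore convex. The last assertion holds because a map $\Phi$ with zero quadratic term is the identity.
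\end{proof}

Two questions remain open.

\begin{problem}
Is there a version of Corollary~\ref{cor:cai} which, like Theorem~\ref{thm:main}, uses only the separate domains $M_n(A)_0$ and requires no equivariance?
\end{problem}

\begin{problem}
What is the largest order to which Proposition~\ref{prop:jet} holds on $M_n(A)$ for all $A$? For $n\ge3$ it is at least $n$ and less than $6n^2$.
\end{problem}

\end{document}
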